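\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_{\rm H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sums of planar sets and curves]{A short proof of the Simon--Taylor theorem on sums of planar sets and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subset\R^2$ be a Borel set and let $\Ga$ be a simple piecewise $\mathcal C^2$ curve of finite length with non-zero curvature almost everywhere. Simon and Taylor determined the size of $A+\Ga$:
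\begin{description}
\item[(a)] it has positive area when $\dimh A>1$;
\item[(b)] it has dimension $1+\dimh A$ when $\dimh A\le1$;
\item[(c)] when $A$ has $\sigma$-finite length, it has zero area exactly if $A$ is purely unrectifiable.
\end{description}
Their proof of (c) rests on a nonlinear Besicovitch--Federer theorem. We prove all three statements from textbook measure theory, with no projection theorem and no structure theory of unrectifiable sets. For (c), we show directly that a set of positive area in $A+\Ga$ yields a Lipschitz parametrization of a piece of $A$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The theme of the paper}
For a set $A\subset\R^2$ and a curve $\Ga$, the sum $A+\Ga$ is the union of the translates $a+\Ga$, $a\in A$. Two questions about this union were answered by Simon and Taylor \cite{ST} for curved $\Ga$:
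\begin{description}
\item[(Q1)] When is its area positive?
\item[(Q2)] What is its Hausdorff dimension?
\end{description}
The difficult case is \textbf{(Q1)} for sets of finite length, where the answer depends on rectifiability. The purpose of this note is to give a short and complete proof of their theorem, this case included.

Suppose that $A$ has finite length and $A+\Ga$ has positive area. Our argument runs as follows.
\begin{itemize}
\item After passing to a part of $A$, there is a set $E$ of positive area each point of which lies on just one translate. Near a typical point of $E$, the translate through it stays mostly in $E$, so few other translates cross it there.
\item Consider the translates through a short vertical segment. If their slopes are widely spread, each of them soon crosses the one of largest slope or the one of smallest slope. So there are too few of them to cover half of the segment.
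\end{itemize}
At a density point of a vertical section, half of every short segment is covered. The spread of the slopes is therefore at most a constant times the length of the segment. This is a Lipschitz condition, and it gives a rectifiable piece of $A$.

\subsection{History and motivation}
For circles, statements (a) and (b) of the abstract are contained in work of Wolff \cite{W97,W00}. Simon and Taylor \cite{ST} prove them for curved $\Ga$ in two ways: by Fourier decay, and by checking that the maps $\Phi_t$ of Section~\ref{prep} form a transversal family. We borrow these maps from them. Our proof of (a) and (b) is the standard energy argument going back to Kaufman \cite{K}. A closely related proof of (a), for rougher curves, is given by Iosevich, Li, Palsson, Taylor and Yavicoli \cite{ILPTY}, who also use the area formula for rectifiable $A$, as we do.

For (c), Simon and Taylor apply the projection theorem of Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier \cite{HJJL}. That theorem is proved by adapting the classical argument of Besicovitch \cite{B} and Federer \cite[3.3]{F}; see \cite[Chapter 18]{M}. The classical argument sorts the directions at a point into three kinds, and then invokes a lower bound for the conical densities of purely unrectifiable sets, which needs a covering argument of its own \cite[15.13--15.15]{M}. Among later results, Davey and Taylor \cite{DT} obtain a quantitative form of (c) by multiscale analysis, and {\L}aba, McDonald and Taylor \cite{LMT} treat self-similar sets by comparison with linear projections. Tasso \cite{T} extends the Besicovitch--Federer theorem to measures with atomic slices, and proves a rectifiability criterion for the parts of such measures on which a projection is injective.

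Our proof of (c) is closest to the classical argument and keeps three of its ideas: almost every fibre is finite; a maximal function controls the mass of a cone (Step~2 below); and a strip can be covered by two cones, as in \cite[Lemma 15.14]{M}. The new point, as far as we know, is Step~4. There the aperture of the two cones is chosen to fit the strip, and the resulting bound is compared with the Lebesgue density theorem on a single vertical line. This removes the conical density theorem and its covering argument, and the classification of directions is no longer needed.

\subsection{Notation}\label{notation}
We write $\LL_2$ for area, $|T|$ for the Lebesgue outer measure of $T\subset\R$, and $\HH^s$ for Hausdorff measure, defined by sums of $s$-th powers of diameters. The $s$-energy of a measure is $I_s(\mu)=\iint|a-b|^{-s}\,d\mu(a)\,d\mu(b)$.

\begin{definition}[Curves]
A curve is \emph{piecewise $\mathcal C^2$} if it has a continuous parametrization on a compact interval which is $\mathcal C^2$ off a finite set. A \emph{curved arc} is an isometric copy of the graph of a function $g\in\mathcal C^2([p,q])$, $p<q$, with $g''>0$. A \emph{rectifiable curve} is a Lipschitz image of a compact interval. A set is \emph{purely unrectifiable} if it meets every rectifiable curve in an $\HH^1$-null set.
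\end{definition}

Besides basic measure theory and the Lebesgue density theorem on $\R$, we use three standard facts.
\begin{enumerate}
\item[(F1)] If $\eta$ is a finite Borel measure on $\R$, then $\sup_{\de>0}\de^{-1}\eta((y-\de,y+\de))<\infty$ for Lebesgue almost every $y$ \cite[Chapter 2]{M}.
\item[(F2)] If $A$ is Borel and $0<s<\dimh A$, then some compact subset of $A$ carries a probability measure of finite $s$-energy. Conversely, a compact set carrying a non-zero measure of finite $s$-energy has dimension at least $s$ \cite[Chapter 8]{M}.
\item[(F3)] If $f$ is a Lipschitz map from a rectangle to $\R^2$ and $\det Df\ne0$ almost everywhere on a Borel set $B$ of positive area, then $\LL_2(f(B))>0$. This follows from the area formula \cite[3.2.3]{F}.
\end{enumerate}

\section{Main results}

The following are Theorems 2.1 and 2.3 of \cite{ST}, stated for Borel sets.

\begin{theorem}[Measure and dimension of the sum]\label{thm1}
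Let $\Ga$ be a piecewise $\mathcal C^2$ curve of finite length whose curvature is non-zero at some point, and let $A\subset\R^2$ be a non-empty Borel set.
\begin{description}
\item[(a)] If $\dimh A>1$, then $\LL_2(A+\Ga)>0$.
\item[(b)] If $\dimh A\le1$, then $\dimh(A+\Ga)=1+\dimh A$.
\end{description}
\end{theorem}

\begin{theorem}[The critical case]\label{thm2}
Let $\Ga$ be a simple piecewise $\mathcal C^2$ curve of positive and finite length whose curvature is non-zero at $\HH^1$-almost every point. Let $A\subset\R^2$ be a Borel set of $\sigma$-finite $\HH^1$ measure. Then $\LL_2(A+\Ga)=0$ if and only if $A$ is purely unrectifiable.
\end{theorem}

Section~\ref{sec3} sets up the notation for both proofs and proves Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec4}.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Preparation}\label{prep}
Let $A$ be compact and let $\Ga_0$ be a curved arc. After an isometry, $\Ga_0$ is the graph of $g$ over $[p,q]$. Extend $g$ to a $\mathcal C^2$ function on $\R$ with $g''>0$. Take a compact interval $I$ containing the first coordinates of all points of $A+\Ga_0$, and for $a=(a_1,a_2)\in A$ and $t\in I$ put
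\[
\Phi_t(a)=a_2+g(t-a_1),\qquad \Ga_a=\{(t,\Phi_t(a)):t\in I\}.
\]
Thus $a+\Ga_0\subset\Ga_a$. Fix $L\ge1$ such that $|g'|\le L$ and $L^{-1}\le g''\le L$ on an interval containing all the numbers $t-a_1$.

For $a,b\in A$, let $h(t)=\Phi_t(a)-\Phi_t(b)$. The mean value theorem, applied to $g'$ and to $g$, gives
\begin{gather}
L^{-1}|a_1-b_1|\le|h'(t)|\le L|a_1-b_1|,\label{slope}\\
|h(t)|\le2L|a-b|,\qquad |a-b|\le|h(t)|+2L|a_1-b_1|.\label{lip}
\end{gather}
In particular $h$ is monotone, and
\begin{equation}\label{image}
|\Phi_t(B)|\le2L\,\HH^1(B)\qquad(B\subset A).
\end{equation}

\subsection{The upper bound}
The next lemma will also dispose of the null sets in Theorem~\ref{thm2}.

\begin{lemma}[Sums with part of a curve]\label{upper}
Let $\gamma:[0,\ell]\to\R^2$ be $1$-Lipschitz and $T\subset[0,\ell]$. If $s>0$ and $\HH^s(A)<\infty$, then
$\HH^{s+1}(A+\gamma(T))\le2^{s+2}\,|T|\,\HH^s(A)$.
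\end{lemma}

\begin{proof}
By covering $T$ with intervals, we may assume that it is an interval of positive length. Given $0<\de<|T|$, cover $A$ by sets $U_i$ of diameter at most $d_i\in(0,\de]$, with $\sum d_i^s\le\HH^s(A)+\de$. Each $U_i+\gamma(T)$ is covered by at most $2|T|/d_i$ sets of diameter at most $2d_i$. Sum over $i$ and let $\de\to0$.
\end{proof}

Taking $s>\dimh A$ and parametrizing $\Ga$ by arc length, we get $\dimh(A+\Ga)\le1+\dimh A$.

\subsection{The lower bounds}
The curve $\Ga$ contains a curved arc $\Ga_0$. The case $\dimh A=0$ is trivial, so by (F2) it suffices to prove the following. If $0<s\le1$ and a compact set $A$ carries a probability measure $\mu$ with $I_s(\mu)<\infty$, then $\dimh(A+\Ga_0)\ge1+s$, and $\LL_2(A+\Ga_0)>0$ when $s=1$. Below, $C$ denotes constants independent of $a$, $b$ and $\de$.

For $a\ne b$ and $\de>0$ we have
\begin{equation}\label{trans}
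|\{t\in I:|\Phi_t(a)-\Phi_t(b)|\le\de\}|\le C\min\Big\{1,\frac{\de}{|a-b|}\Big\}\le\frac{C\de^s}{|a-b|^s}.
\end{equation}
Indeed, we may assume that $|a-b|>2\de$ and that the set is non-empty. Then $|a_1-b_1|\ge|a-b|/(4L)$ by \eqref{lip}, so the set has length at most $8L^2\de/|a-b|$ by \eqref{slope}.

Let $\nu$ be the image of $d\mu(a)\,du$ on $A\times[p,q]$ under $(a,u)\mapsto a+(u,g(u))$. It is carried by $A+\Ga_0$, and it is at most the image of $d\mu(a)\,dt$ on $A\times I$ under $(a,t)\mapsto(t,\Phi_t(a))$. If $(t,\Phi_t(a))$ and $(t',\Phi_{t'}(b))$ are within distance $\de$, then $|t-t'|\le\de$ and $|\Phi_t(a)-\Phi_t(b)|\le2L\de$. Hence \eqref{trans} gives
\begin{equation}\label{pairs}
(\nu\times\nu)\{(x,x'):|x-x'|\le\de\}\le C\de^{1+s}.
\end{equation}
So $I_\alpha(\nu)<\infty$ for $0<\alpha<1+s$, and $\dimh(A+\Ga_0)\ge1+s$ by (F2).

If $s=1$, let $Q_1,\dots,Q_N$ be the half-open squares of the $\de$-grid which meet $A+\Ga_0$. By Cauchy--Schwarz and \eqref{pairs},
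\[
\nu(\R^2)^2\le N\sum_j\nu(Q_j)^2\le CN\de^2 .
\]
Thus the $2\de$-neighbourhoods of the compact set $A+\Ga_0$ have area bounded below, and $\LL_2(A+\Ga_0)>0$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{The case of one curved arc}
We keep the notation of Section~\ref{prep}.

\begin{theorem}[Positive area gives a rectifiable piece]\label{core}
Let $A$ be compact with $\HH^1(A)<\infty$. If $\bigcup_{a\in A}\Ga_a$ has positive area, then $A$ meets some rectifiable curve in a set of positive $\HH^1$ measure.
\end{theorem}

\begin{proof}
\textbf{Step 1: Points lying on only one curve.}
Let $N_n(x)$ be the number of closed dyadic squares $Q$ of side $2^{-n}$ such that $x\in\Ga_a$ for some $a\in A\cap Q$. By \eqref{image} and Fubini's theorem,
\[
\int N_n\,d\LL_2=\sum_Q\int_I|\Phi_t(A\cap Q)|\,dt\le8L|I|\,\HH^1(A).
\]
By Fatou's lemma, almost every $x$ lies on only finitely many $\Ga_a$. So for almost every $x\in\bigcup_a\Ga_a$ there is a closed dyadic square $Q$ such that $x\in\Ga_a$ for exactly one $a\in A\cap Q$. There are countably many squares. Replacing $A$ by a suitable $A\cap Q$, we may therefore assume that the points lying on exactly one $\Ga_a$ form a set of positive area. This set is Borel, because the set of points lying on two or more curves is $\sigma$-compact.

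Now put $\mu=\HH^1|_A$. The function
\[
(t,y)\longmapsto\sup_{\de>0}\de^{-1}\mu\{a:|\Phi_t(a)-y|<\de\}
\]
is lower semicontinuous, and it is finite almost everywhere by (F1). Hence there are $M\ge1$ and a compact set $E$ of positive area such that every $(t,y)\in E$ satisfies
\begin{align}
&\Phi_t(a)=y\ \text{ for exactly one }a\in A,\label{unique}\\
&\mu\{a:|\Phi_t(a)-y|\le\de\}\le M\de\ \text{ for all }\de>0.\label{max}
\end{align}
For $a\in A$, let $T_a=\{t\in I:(t,\Phi_t(a))\in E\}$. The set $\{(a,t):t\in T_a\}$ is compact.

\medskip\noindent
\textbf{Step 2: Counting crossings.}
Let $c\in A$ and $D>0$, and let $J\subset I$ be a non-degenerate compact interval meeting $T_c$. We claim that
\begin{equation}\label{cross}
\mu\{a:0<|a_1-c_1|\le D,\ \Phi_\tau(a)=\Phi_\tau(c)\text{ for some }\tau\in J\}\le LMD\,|J\setminus T_c|.
\end{equation}
By \eqref{unique}, such a $\tau$ is not in $T_c$, so it lies in a component $U$ of $J\setminus T_c$. The interval $U$ has an endpoint $t_U\in T_c$, and \eqref{slope} gives $|\Phi_{t_U}(a)-\Phi_{t_U}(c)|\le LD|U|$. By \eqref{max}, the points $a$ satisfying this inequality have measure at most $LMD|U|$. Summing over $U$ proves \eqref{cross}.

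\medskip\noindent
\textbf{Step 3: Choosing a vertical line.}
For each $a$, almost every point of $T_a$ is a density point of $T_a$. By Fubini's theorem we can fix $t_0$ in the interior of $I$ such that
\begin{itemize}
\item the section $\{y:(t_0,y)\in E\}=\Phi_{t_0}(\{a:t_0\in T_a\})$ has positive length;
\item $t_0$ is a density point of $T_a$ for $\mu$-almost every $a$ with $t_0\in T_a$.
\end{itemize}
Write $\Phi=\Phi_{t_0}$, $J_r=[t_0-r,t_0+r]$ and $\eps=1/(32L^3M)$. By \eqref{image}, $\Phi$ maps $\mu$-null sets to null sets. So for some $r_0>0$ with $J_{r_0}\subset I$, the set
\[
S=\{a\in A:\ t_0\in T_a,\ \ |J_r\setminus T_a|\le\eps r\text{ for all }0<r\le r_0\}
\]
has an image $P=\Phi(S)$ of positive length. The set $S$ is compact, since $a\mapsto|J_r\cap T_a|$ is upper semicontinuous. By \eqref{unique}, $\Phi$ is injective on $S$.

\medskip\noindent
\textbf{Step 4: The inverse of $\Phi$ is Lipschitz on a set of positive length.}
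By the density theorem there are $\rho_0>0$ and a set $P'\subset P$, of positive length and diameter at most $\rho_0$, such that
\begin{equation}\label{dense}
|P\cap[y-\rho,y+\rho]|\ge\rho\qquad(y\in P',\ 0<\rho\le\rho_0).
\end{equation}
Fix such $y$ and $\rho$, and let $W=\{a\in S:|\Phi(a)-y|\le\rho\}$. Choose $c^-,c^+\in W$ with the smallest and the largest first coordinate, and put $D=c^+_1-c^-_1$. We claim that
\begin{equation}\label{spread}
D\le4L\rho/r_0 .
\end{equation}
Suppose not, so that $r:=4L\rho/D<r_0$. For each $a\in W$, one of the points $c\in\{c^-,c^+\}$ satisfies $D/2\le|a_1-c_1|\le D$. The function $t\mapsto\Phi_t(a)-\Phi_t(c)$ has absolute value at most $2\rho$ at $t_0$. By \eqref{slope} it is monotone, with derivative at least $D/(2L)$ in absolute value. So it vanishes somewhere in $J_r$. Applying \eqref{cross} to $c^-$ and to $c^+$, which both belong to $S$, we obtain
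\[
\mu(W)\le2LMD\cdot\eps r=8L^2M\eps\rho .
\]
Then \eqref{dense} and \eqref{image} give
\[
\rho\le|\Phi(W)|\le2L\mu(W)\le16L^3M\eps\rho=\rho/2,
\]
a contradiction. This proves \eqref{spread}.

Let $a,b\in S$ be distinct points with $\Phi(a),\Phi(b)\in P'$. Apply \eqref{spread} with $y=\Phi(a)$ and $\rho=|\Phi(a)-\Phi(b)|$. Since $a,b\in W$, we get $|a_1-b_1|\le4L\rho/r_0$, and \eqref{lip} yields
\[
|a-b|\le(1+8L^2/r_0)\,|\Phi(a)-\Phi(b)|.
\]
Thus $(\Phi|_S)^{-1}$ is Lipschitz on $P'$. Extend it to a Lipschitz map on a compact interval, and let $\Sigma$ be the resulting rectifiable curve. Then $\Phi(A\cap\Sigma)\supset P'$, so $\HH^1(A\cap\Sigma)\ge|P'|/(2L)>0$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\gamma$ be the arc-length parametrization of $\Ga$. Almost every point of $\Ga$ is interior to a curved subarc. Hence $\Ga$ is the union of countably many curved arcs and a set $\gamma(T)$ with $|T|=0$.

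Suppose that $A$ is purely unrectifiable. By inner regularity, $A$ is the union of an $\HH^1$-null set $N$ and countably many compact sets $A_j$ of finite length. Lemma~\ref{upper} with $s=1$ shows that $N+\Ga$ and each $A_j+\gamma(T)$ have zero area. By Theorem~\ref{core}, so does $A_j+\Ga_0$ for each curved arc $\Ga_0$. Therefore $\LL_2(A+\Ga)=0$.

Conversely, suppose that $A$ meets a rectifiable curve in positive length. Parametrize that curve by arc length as $\beta=(\beta_1,\beta_2)$, so that $B=\beta^{-1}(A)$ has positive length and $|\beta'|=1$ almost everywhere. Choose coordinates in which $\Ga$ contains the graph of $g$ over $[p,q]$, with $g''>0$. The Lipschitz map
\[
(v,u)\longmapsto\beta(v)+(u,g(u))
\]
sends $B\times[p,q]$ into $A+\Ga$, and its Jacobian is $\beta_1'(v)g'(u)-\beta_2'(v)$. Since $g'$ is injective, for almost every $v$ this vanishes for at most one $u$. By (F3), $\LL_2(A+\Ga)>0$.
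\end{proof}

\begin{remark}
The proof of Theorem~\ref{core} uses only \eqref{slope}, \eqref{lip} and the continuity of $(a,t)\mapsto\Phi_t(a)$. These also hold for $\Phi_t(a)=a_2+ta_1$ on any compact interval $I$. So the same four steps prove Besicovitch's theorem that almost every orthogonal projection of a compact purely unrectifiable planar set of finite length is null.
\end{remark}

\end{document}
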